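\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{A short proof of the six-dimensional GKM correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goertsches, Konstantis and Zoller determined which $3$-valent $T^2$-GKM graphs come from simply-connected $6$-manifolds, and showed that under two conditions on the finite isotropy groups the graph determines the equivariant homeomorphism type. We give a short proof of both statements. The realization is obtained by placing a closed surface containing the graph anywhere in $S^4$ and patching explicit local models along it. Rigidity follows by the same patching argument from the fact that a connected surface with boundary cannot be knotted in a homotopy $4$-sphere. The proof also shows that the freeness hypothesis in the integral realization theorem is redundant.
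\end{abstract}

\tableofcontents

\section{Introduction}

Torus actions of maximal rank tend to be governed by combinatorics, the standard instances being toric symplectic manifolds \cite{Delzant} and quasitoric manifolds \cite{DJ}. For smaller tori, GKM theory \cite{GKM} replaces the polytope by a labelled graph, which records the fixed points and the invariant $2$-spheres between them. Such graphs were axiomatized in \cite{GZ}. One is thus led to ask which abstract GKM graphs are realized by an action, and how much of the action a graph remembers.

For $T=T^2$ acting in dimension $6$, both questions were answered by Goertsches, Konstantis and Zoller \cite[Theorem 1.1]{GKZ}. Their answer involves two conditions on a GKM manifold $X$:
\begin{enumerate}
\item[(a)] whenever the isotropy group $T_x$ of a point $x$ is finite, the component of $X^{T_x}$ through $x$ contains a $T$-fixed point;
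\item[(b)] some $T$-fixed point has a neighbourhood in which at most two different nontrivial finite isotropy groups occur.
\end{enumerate}
The components in (a) are called closed strata of finite isotropy groups in \cite{GKZ}. The aim of this paper is to give a much shorter proof of their theorem, in the following slightly stronger form.

\begin{thm}\label{thm:main}
Let $(\Gamma,\alpha)$ be an effective $3$-valent $T^2$-GKM graph.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item[(1)] $H^*(\Gamma,\alpha;\QQ)$ satisfies $6$-dimensional Poincar\'e duality;
\item[(2)] $(\Gamma,\alpha)$ is the graph of a simply-connected rational GKM manifold;
\item[(3)] $(\Gamma,\alpha)$ is the graph of a simply-connected integer GKM manifold satisfying (a).
\end{enumerate}
If they hold, then $H^*_T(\Gamma,\alpha;\ZZ)$ is a free $H^*(BT;\ZZ)$-module.
\item Any two simply-connected integer GKM manifolds with graph $(\Gamma,\alpha)$ that satisfy (a) and (b) are equivariantly homeomorphic.
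\end{enumerate}
\end{thm}

In \cite{GKZ}, freeness of $H^*_T(\Gamma,\alpha;\ZZ)$ is an additional hypothesis for integral realizability. We have not seen its redundancy observed elsewhere. Neither (a) nor (b) can be dropped from (ii), by \cite[Theorem 1.3]{GKZ}. Condition (1) was recently shown to be equivalent to a combinatorial orientability condition \cite{GKZ2}.

The only previous proof known to us is the original one. There the realization is assembled from equivariant handles, corrected by surgeries and Dehn twists, and smoothed afterwards. Its cohomology is then found by separate rational and integral arguments, the latter based on depth and localization. Rigidity is proved by matching handle decompositions and extending over the complement, with the help of Freedman's theorem, Boyer's classification of $4$-manifolds with given boundary \cite{Boyer}, and Laudenbach's results on the mapping class group of $\#_p S^2\times S^1$ \cite{Laudenbach}. For connected isotropy groups, rigidity can also be derived from work of Ayzenberg \cite{Ayzenberg}.

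We avoid handles by starting from the orbit space. The graph lies in a closed surface $F$, and we embed $F$ in $S^4$ in an arbitrary way. Near each point of $F$ we write down a smooth model for the action. The models need only be \emph{locally} isomorphic, because the obstruction to gluing them lies in $H^3(S^4;\ZZ^2)=0$. The integral homology of the result is read off from one exact sequence. For rigidity, the non-free orbits lie in a surface with boundary, and such a surface can be moved into a standard position inside a ball. This gives a homeomorphism of orbit spaces which lifts locally, and the obstruction to a global lift lies in $H^2(S^4;\ZZ^2)=0$. No framings have to be compared in either half of the proof. The one deep input is Freedman's theorem on homotopy $4$-spheres, which cannot be avoided (Remark \ref{rem:freedman}).

Several ingredients are borrowed. Patching torus actions by sheaf cohomology on the orbit space is the method of Haefliger and Salem \cite{HS}, and it was applied in complexity one by Karshon and Tolman \cite{KT}. The surface $F$ is taken from \cite[Section 3.4]{GKZ}, and the local description of the orbit space through an ambient $T^3$-action follows \cite{Ayzenberg,GKZ}. Lemmas \ref{lem:strata} and \ref{lem:oneskeleton} correspond to \cite[Lemma 5.4 and Proposition 5.3]{GKZ}. All of these are proved below, and no result of \cite{GKZ} is assumed.

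Section \ref{sec:prelim} contains the definitions, the consequence of Poincar\'e duality that we need, and the patching argument. The realization is constructed in Section \ref{sec:real} and shown to be a simply-connected integer GKM manifold in Section \ref{sec:top}. Section \ref{sec:rigid} deals with rigidity.\\

Unless stated otherwise, coefficients are integral, manifolds and actions are smooth, and $T=T^2$. All GKM manifolds are $6$-dimensional and effective. Basic facts on transformation groups \cite{Bredon} and on tubular neighbourhoods and isotopies \cite{Hirsch} are used freely.

\section{GKM graphs and orbit spaces}\label{sec:prelim}

\subsection{GKM actions, graphs and cohomology}

An \emph{integer (rational) GKM manifold} is a closed connected orientable $T$-manifold $X$ with vanishing odd integral (rational) cohomology and finitely many fixed points, whose one-skeleton $X^{(1)}=\{x\mid \dim T\cdot x\leq 1\}$ is a finite union of invariant $2$-spheres. Its GKM graph is $\Gamma=X^{(1)}/T$. An edge $e$ is labelled by the weight $\alpha(e)\in\ZZ^2/{\pm1}$ with which $T$ rotates the corresponding sphere $S_e$, where $\ZZ^2=\hom(T,S^1)$.

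An abstract effective \emph{$3$-valent $T^2$-GKM graph} is a finite connected $3$-valent graph $\Gamma$ without loops, with labels $\alpha(e)\in\ZZ^2/{\pm1}$, subject to two conditions. First, the labels of the set $E_v$ of edges at any vertex $v$ are pairwise linearly independent and generate $\ZZ^2$. Second, for each edge $e$ joining $v$ and $w$ there is a bijection $\nabla_e$ between $E_v$ and $E_w$ which fixes $e$ and satisfies $\alpha(\nabla_e e')\equiv\pm\alpha(e')\bmod\alpha(e)$. The graph of a GKM manifold is of this kind. We fix such a \emph{connection} $\nabla$, and we write $2n$ for the number of vertices, so that there are $3n$ edges.

Let $R=H^*(BT)$ and regard weights as elements of $H^2(BT)$. The equivariant graph cohomology $H^*_T(\Gamma,\alpha)$ consists of the $R$-valued functions $f$ on the vertex set such that $\alpha(e)$ divides $f(v)-f(w)$ whenever $e$ joins $v$ and $w$. The graph cohomology $H^*(\Gamma,\alpha)$ is its quotient by $R^+\cdot H^*_T(\Gamma,\alpha)$. The rational versions are defined likewise.

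\begin{prop}\label{prop:necessary}
If $(\Gamma,\alpha)$ is the graph of a rational GKM manifold $X$, then $H^*(\Gamma,\alpha;\QQ)$ satisfies $6$-dimensional Poincar\'e duality. If $X$ is an integer GKM manifold, then $H^*_T(\Gamma,\alpha)$ is a free $R$-module.
\end{prop}

\begin{proof}
This is the classical direction. The Serre spectral sequence of the Borel fibration $X\to X_T\to BT$ collapses, so $H^*_T(X;\QQ)$ is free, with quotient $H^*(X;\QQ)$ modulo $R^+$. By the Chang--Skjelbred lemma it is isomorphic to $H^*_T(\Gamma,\alpha;\QQ)$ \cite[Theorem 7.2]{GKM}. In the integer case $H^*(X)$ is torsion-free by Poincar\'e duality, so $H_T^*(X)$ is free over $R$. It is isomorphic to $H^*_T(\Gamma,\alpha)$ provided that any two weights at a fixed point are coprime \cite[Lemma 6.1]{GW}. This holds here, since three vectors cannot generate $\ZZ^2$ if two of them are divisible by the same prime.
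\end{proof}

\subsection{Balanced signs}

Poincar\'e duality enters the construction only through the next lemma, which takes the place of the orientability of \cite{GKZ}. Its conclusion is a form of the balancing condition familiar from tropical curves and from stresses in plane frameworks.

\begin{lem}\label{lem:balanced}
Assume $\dim H^2(\Gamma,\alpha;\QQ)=\dim H^4(\Gamma,\alpha;\QQ)$. Then for each vertex $v$ and each $e\in E_v$ one can choose a representative $\alpha_{v,e}\in\ZZ^2$ of $\alpha(e)$ such that
\begin{enumerate}
\item $\alpha_{w,e}=-\alpha_{v,e}$ if $e$ joins $v$ and $w$;
\item the three representatives at any vertex satisfy a linear relation with positive coefficients.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b$ be the common dimension and $d_k=\dim H^{2k}_T(\Gamma,\alpha;\QQ)$. The space $H^{2k}_T(\Gamma,\alpha;\QQ)$ is cut out of $\QQ^{2n(k+1)}$ by $3n$ linear equations, one for each edge. Thus $d_2\geq 3n$. A minimal set of module generators has $1,b,b$ elements in degrees $0,2,4$, so $d_1=b+2$ and $d_2\leq 3+2b+b$. Hence $d_1\geq n+1$.

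It follows that the $3n$ equations $\det(\alpha(e),f(v)-f(w))=0$ in $4n$ unknowns, which define $H^2_T(\Gamma,\alpha;\QQ)$, are linearly dependent. Collect the terms involving each $f(v)$ in a dependence relation. We obtain vectors $s_{v,e}\in\QQ\,\alpha(e)$, not all zero, with
\[
s_{w,e}=-s_{v,e},\qquad \sum_{e\in E_v}s_{v,e}=0.
\]
If one of the three vectors at a vertex is zero, then so are the others, by pairwise independence. As $\Gamma$ is connected, none is zero. Let $\alpha_{v,e}$ be the representative that is a positive multiple of $s_{v,e}$.
\end{proof}

From now on we assume Poincar\'e duality and fix such signs. Given a numbering $e_1,e_2,e_3$ of $E_v$, we put $\alpha_i=\alpha_{v,e_i}$ and write the relation as $m_1\alpha_1+m_2\alpha_2+m_3\alpha_3=0$, with positive integers $m_i$ of greatest common divisor $1$. Since the $\alpha_i$ generate $\ZZ^2$, they identify $T$ with
\begin{equation}\label{eq:T}
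\{t\in T^3\mid t_1^{m_1}t_2^{m_2}t_3^{m_3}=1\}.
\end{equation}
In particular $\alpha_3$ maps $\ker\alpha_1\cap\ker\alpha_2$ isomorphically onto the group of $m_3$-th roots of unity, and $m_3=|\det(\alpha_1,\alpha_2)|$. Positivity of the $m_i$ shows that $\det(\alpha_1,\alpha_2)$, $\det(\alpha_2,\alpha_3)$ and $\det(\alpha_3,\alpha_1)$ have the same sign.

\begin{lem}\label{lem:edge}
Let $e=e_1$ join $v$ and $w$. Number $E_w$ by means of $\nabla_e$, and mark the data at $w$ with primes. Then $m_2'=m_2$ and $m_3'=m_3$, and there is a sign $\varepsilon=\varepsilon(e)$ such that
\[
\alpha_2'\equiv\varepsilon\alpha_2,\quad \alpha_3'\equiv\varepsilon\alpha_3 \pmod{\alpha_1},\qquad \det(\alpha_1',\alpha_2')=-\varepsilon\det(\alpha_1,\alpha_2).
\]
\end{lem}

\begin{proof}
For $j=2,3$ we have $\alpha_j'\equiv\varepsilon_j\alpha_j$ with signs $\varepsilon_j$, and so $\det(\alpha_1',\alpha_j')=-\varepsilon_j\det(\alpha_1,\alpha_j)$. Absolute values give the first claim. At each of the two vertices the determinants for $j=2$ and $j=3$ have opposite signs, so $\varepsilon_2=\varepsilon_3$.
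\end{proof}

\subsection{Patching over the orbit space}

\begin{defn}\label{defn:over}
Let $W$ be a smooth $4$-manifold. A \emph{$T$-manifold over $W$} is a $T$-manifold $Y$ together with a continuous map $\pi\colon Y\to W$ inducing a homeomorphism $Y/T\cong W$, such that
\begin{enumerate}
\item every orbit has a neighbourhood equivariantly diffeomorphic to an invariant open subset of an effective representation $\CC^3$ with pairwise linearly independent weights;
\item $\pi$ is a smooth submersion on the union of the free orbits.
\end{enumerate}
An \emph{isomorphism} is an equivariant diffeomorphism covering the identity. Two $T$-manifolds over open sets $W_1,W_2\subset W$ are \emph{locally isomorphic} if they are isomorphic over a neighbourhood of each point of $W_1\cap W_2$.
\end{defn}

The free orbits are dense by (i), and they form a smooth principal bundle by (ii). So local isomorphy is automatic wherever both actions are free. The following lemma is a special case of \cite[Theorem 3.1]{HS}, which in our situation has a direct proof.

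\begin{lem}\label{lem:HS}
Every automorphism $\phi$ of a $T$-manifold over $W$ has the form $\phi(y)=g(y)\cdot y$ for a unique smooth invariant function $g$ with values in $T$.
\end{lem}

\begin{proof}
Uniqueness follows from the density of the free orbits, so we may work in an invariant open subset of $\CC^3$. After conjugating some coordinates, $T$ is the group \eqref{eq:T} with all $m_i>0$. Since $\phi$ preserves each orbit, its components satisfy $|\phi_i|=|z_i|$ and $\prod\phi_i^{m_i}=\prod z_i^{m_i}$. It suffices to show that the quotients $g_i=\phi_i/z_i$ extend smoothly. Indeed, $(g_1,g_2,g_3)$ is invariant and $T$-valued on a dense set, and hence then everywhere.

Take $i=1$ and consider the Taylor series of $\phi_1$ at $z_1=0$ as an element of $\CC[[z_1,\bar z_1]]$, with $z_2,z_3$ as parameters. Where $z_2z_3\neq0$, the function $\phi_1^{m_1}$ is a smooth multiple of $z_1^{m_1}$, so the prime element $z_1$ divides this series. By continuity of the coefficients, it does so for all parameters. For any $N\geq2$, Taylor's formula now shows that $\phi_1$ is locally the sum of a smooth multiple of $z_1$ and a smooth multiple of $\bar z_1^N$. As $\bar z_1^N/z_1$ is of class $C^{N-2}$, the function $g_1$ is smooth.
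\end{proof}

\begin{prop}\label{prop:patch}
Let $W$ and $W'$ be smooth $4$-manifolds.
\begin{enumerate}
\item If $H^2(W)=0$, then locally isomorphic $T$-manifolds over $W$ are isomorphic.
\item Let $\{W_i\}$ be an open cover of $W$, and let $Y_i$ be pairwise locally isomorphic $T$-manifolds over the $W_i$. If $H^3(W)=0$, then there is a $T$-manifold over $W$ which is locally isomorphic to all $Y_i$.
\item Let $Y$ and $Y'$ be $T$-manifolds over $W$ and $W'$. Let $\psi\colon W\to W'$ be a homeomorphism which lifts to an equivariant diffeomorphism near each non-free orbit and takes free orbits to free orbits. If $H^2(W)=0$, then $\psi$ lifts to an equivariant homeomorphism $Y\to Y'$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) and (ii), let $\cC$ and $\cT$ be the sheaves on $W$ of those $\RR^2$-valued and $T$-valued functions whose pullbacks to the given $T$-manifolds are smooth. By local isomorphy it does not matter which of these manifolds is used. By Lemma \ref{lem:HS}, $\cT$ is the sheaf of automorphisms of each of them, and its action commutes with all isomorphisms. Invariant partitions of unity show that $\cC$ is fine. The exponential sequence $0\to\ZZ^2\to\cC\to\cT\to0$ therefore gives
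\begin{equation}\label{eq:exp}
H^k(U;\cT)\cong H^{k+1}(U;\ZZ^2)\qquad\text{for $k\geq1$ and $U\subset W$ open.}
\end{equation}

(i) Local isomorphisms $\phi_i$ define a \v Cech cocycle $\phi_i^{-1}\phi_j$ with values in $\cT$. By \eqref{eq:exp} it is a coboundary. So after multiplication by sections of $\cT$, the $\phi_i$ agree on overlaps.

(ii) Refine the cover so that all nonempty finite intersections are contractible. By \eqref{eq:exp} it is then a Leray cover for $\cT$. By (i) there are isomorphisms $\phi_{ij}=\phi_{ji}^{-1}$ from $Y_j$ to $Y_i$ over $W_i\cap W_j$. The automorphisms $\phi_{ij}\phi_{jk}\phi_{ki}$ form a $2$-cocycle with values in $\cT$, which is a coboundary by \eqref{eq:exp}. After multiplying the $\phi_{ij}$ by sections of $\cT$ we thus have $\phi_{ij}\phi_{jk}=\phi_{ik}$, and we glue the $Y_i$ along these maps. The result is Hausdorff because $W$ and the $Y_i$ are.

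(iii) Cover the non-free orbits by open sets on which $\psi$ lifts to equivariant diffeomorphisms. Cover the rest by small balls of free orbits, on which it lifts to equivariant homeomorphisms. On an overlap, two of these lifts differ by a unique continuous $T$-valued function on the orbit space. This follows from Lemma \ref{lem:HS} if both are of the first kind, and from freeness otherwise. Now argue as in (i) with the sheaves of continuous functions, for which \eqref{eq:exp} holds as well.
\end{proof}

\section{Realization}\label{sec:real}

The construction has three steps. We embed $\Gamma$ in a closed surface $F$. We then define local models over any plane bundle on $F$ with oriented total space. Finally we take the normal bundle of $F$ in $S^4$ and apply Proposition \ref{prop:patch}.

\subsection{The surface}\label{sec:surface}

For each vertex $v$ take a copy $\Delta_v$ of the triangle $\{u\in S^2\mid u_1,u_2,u_3\geq0\}$, with coordinates indexed by $E_v$. If $e$ joins $v$ and $w$, glue the sides $u_e=0$ of $\Delta_v$ and $\Delta_w$, matching the other two coordinates by $\nabla_e$. This yields a closed connected surface $F$, which need not be orientable.

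The points whose largest coordinate occurs at least twice form a copy of $\Gamma$ in $F$. In $\Delta_v$, the vertex $v$ is the point $u_1=u_2=u_3$, and the edge $e_1$ is given by $u_1\leq u_2=u_3$. The components of $F\setminus\Gamma$ will be called \emph{faces}. Each face is an open disc, formed by a cyclic sequence of \emph{sectors} such as $\{u_3>u_1,u_2\}\subset\Delta_v$ around a corner of the triangulation. If there are $k$ faces, then
\begin{equation}\label{eq:euler}
\chi(F)=2n-3n+k=k-n.
\end{equation}

For an edge $e$ joining $v$ and $w$, let $U_e\subset\Delta_v\cup\Delta_w$ be the open set on which $u_e$ is smaller than both other coordinates. Put $U_v=\mathring\Delta_v\cup\bigcup_{e\in E_v}U_e$. We regard $U_v$ as an open subset of $S^2$, by placing each $U_e\cap\Delta_w$ next to $\Delta_v$ through the reflection $u_e\mapsto-u_e$. For $v\neq w$, the set $U_v\cap U_w$ is the disjoint union of the $U_e$ with $e$ joining $v$ and $w$, and the chart change on $U_e$ is this reflection. These charts cover $F$ except for the centres of the faces. We extend the smooth structure over the centres using polar coordinates with rescaled angle.

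Give $U_v\subset S^2$ the standard orientation if $\det(\alpha_1,\alpha_2)>0$, and the opposite one otherwise. This does not depend on the numbering of $E_v$. As the chart changes are reflections, Lemma \ref{lem:edge} shows that
\begin{equation}\label{eq:orient}
\text{the orientations of $U_v$ and $U_w$ agree on $U_e$}\iff\varepsilon(e)=1.
\end{equation}

Orient each face $c$ arbitrarily. If $\{u_3>u_1,u_2\}\subset\Delta_v$ is a sector of $c$, put
\[
H_c=\ker\alpha_1\cap\ker\alpha_2,\qquad \chi_c=\pm\alpha_3|_{H_c},
\]
with the plus sign if and only if the orientations of $c$ and $U_v$ agree on this sector. Suppose that we pass to the next sector, say across the side $u_1=0$. By Lemma \ref{lem:edge} the group $H_c$ is unchanged, and $\alpha_3|_{H_c}$ is multiplied by $\varepsilon(e_1)$. By \eqref{eq:orient} the sign $\pm$ is multiplied by $\varepsilon(e_1)$ as well. Hence the finite cyclic group $H_c$ and its faithful character $\chi_c$ do not depend on the sector.

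\subsection{Local models}

Let $D\subset\CC$ be the open unit disc. For $\zeta=re^{i\theta}$ and $m\geq1$ we write $\zeta^{[m]}=re^{im\theta}$. The \emph{face model} of $c$ is
\begin{equation}\label{eq:facemodel}
Y_c=c\times(T\times_{H_c}D)\longrightarrow c\times D,\qquad (u,[t,\zeta])\longmapsto(u,\zeta^{[m]}),
\end{equation}
where $m=|H_c|$ and $H_c$ acts on $D$ through $\chi_c$.

To define the \emph{vertex model} of $v$, write the points of $S^2\times S^2\times S^2$ as $(z,h)\in\CC^3\times\RR^3$ with $|z_i|^2+h_i^2=1$, and let $T$ act on $z_i$ through $\alpha_i$. We set
\[
Y_v=\{(z,h)\mid h\neq0\}\longrightarrow S^2\times D,\qquad (z,h)\longmapsto\Big(\frac{h}{|h|},\,P(z)\Big),\qquad P(z)=z_1^{[m_1]}z_2^{[m_2]}z_3^{[m_3]}.
\]

\begin{lem}\label{lem:models}
The models $Y_v$ and $Y_c$ are $T$-manifolds over $S^2\times D$ and $c\times D$. Near an orbit with $z_3=0\neq z_1z_2$, the model $Y_v$ has the form \eqref{eq:facemodel}, with the group $H=\ker\alpha_1\cap\ker\alpha_2$ and the character $\alpha_3|_H$.
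\end{lem}

\begin{proof}
The projection of $Y_v$ is proper, and it is invariant by \eqref{eq:T}. As $h$ runs along a ray from the origin to the boundary of the cube $[-1,1]^3$, the function $|P|^2=\prod(1-h_i^2)$ decreases from $1$ to $0$, with negative derivative in between. So the pairs $(h/|h|,|P|)\in S^2\times[0,1)$ correspond bijectively to the values of $h$, that is, to the $T^3$-orbits. If $P\neq0$, then by \eqref{eq:T} the $T$-orbits within a $T^3$-orbit are parametrized by $\arg P$. If $P=0$, then $T$ is transitive on the $T^3$-orbit, since the weights are pairwise independent. Thus $Y_v/T\cong S^2\times D$. The same description shows that the projection is a smooth submersion where $P\neq0$.

The open set $\{z_1z_2\neq0\}$ equals $T\times_HS$, where $S$ is defined by $z_1,z_2\in\RR_{>0}$. Near a point of $S$ with $z_3=0$, the functions $h_1,h_2,z_3$ are coordinates on $S$. By the inverse function theorem, so are $u=h/|h|$ and $\zeta=z_1z_2z_3$. In these coordinates $H$ acts on $\zeta$ through $\alpha_3$, and $P=\zeta^{[m_3]}$. This proves the second statement.

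Condition (ii) of Definition \ref{defn:over} is evident for \eqref{eq:facemodel}, so it also holds at the free orbits of $Y_v$ with $P=0$. Condition (i) holds for $Y_v$ by stereographic projection. It holds for $Y_c$ because its slice representations occur in a vertex model.
\end{proof}

Now let $\nu$ be a Euclidean plane bundle over an open set $\Sigma\subset F$, with an orientation of its \emph{total space}, and let $D\nu$ be its open unit disc bundle. Let $U$ be an open subset of $\Sigma\cap U_v$ or of $\Sigma\cap c$, oriented as $U_v$ or as $c$, respectively. An isometric trivialization $\nu|_U\cong U\times\CC$ which preserves the orientation of the total space turns the part of $Y_v$ or $Y_c$ over $U\times D$ into a $T$-manifold over $D\nu|_U$. We call these the \emph{local models} of $\nu$.

\begin{prop}\label{prop:compatible}
Any two local models of $\nu$ are locally isomorphic.
\end{prop}

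\begin{proof}
\emph{Change of trivialization.} Two admissible trivializations for the same model differ by $(u,\zeta)\mapsto(u,g(u)\zeta)$ with $g\colon U\to S^1$ smooth. This lifts locally. In $Y_v$ we multiply $z_1$ by an $m_1$-th root of $g(h/|h|)$, and in $Y_c$ we multiply $\zeta$ by an $m$-th root of $g(u)$. In the remaining cases we may therefore choose the trivializations as we like.

\emph{Two vertices.} We work over $U_e$, in the notation of Lemma \ref{lem:edge}. Let $\kappa\colon\CC\to\CC$ be the identity if $\varepsilon(e)=1$, and complex conjugation otherwise. By \eqref{eq:orient} we may assume that the coordinates on $\nu|_{U_e}$ belonging to $v$ and $w$ are related by
\begin{equation}\label{eq:transition}
(u_1,u_2,u_3,\zeta)\longmapsto(-u_1,u_2,u_3,\kappa(\zeta)).
\end{equation}
Over $U_e\times D$ we have $|h_1|<h_2\leq1$, so $z_1\neq0$. In both models the set $\{z_1\neq0\}$ equals $T\times_{\ker\alpha_1}\{z_1\in\RR_{>0}\}$. By Lemma \ref{lem:edge}, the diffeomorphism
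\[
(z_1,z_2,z_3,h_1,h_2,h_3)\longmapsto(z_1,\kappa(z_2),\kappa(z_3),-h_1,h_2,h_3)
\]
between the two slices $\{z_1\in\RR_{>0}\}$ is $\ker\alpha_1$-equivariant. On both slices $P=z_1z_2^{[m_2]}z_3^{[m_3]}$. So its $T$-equivariant extension covers \eqref{eq:transition}.

\emph{A vertex and a face.} Both actions are free off the zero section, so consider a point $u\in U_v\cap c$ of the zero section. By the previous case we may assume that $u\in\Delta_v$, say $u_3>u_1,u_2$. If the two orientations agree at $u$, we use the same trivialization for both models, and Lemma \ref{lem:models} gives the claim. Otherwise we use conjugate trivializations. Conjugating $\zeta$ in \eqref{eq:facemodel} replaces $\alpha_3|_{H_c}$ by $-\alpha_3|_{H_c}=\chi_c$, so the claim again follows from Lemma \ref{lem:models}.

As different faces are disjoint, there are no further cases.
\end{proof}

\subsection{The manifold}\label{sec:manifold}

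Every closed surface embeds smoothly in $S^4$. Choose any embedding $F\subset S^4$ and a tubular neighbourhood $D\nu_0\subset S^4$, oriented by $S^4$. By Proposition \ref{prop:compatible}, the local models of $\nu_0$ and the trivial principal bundle over $S^4\setminus F$ are pairwise locally isomorphic. Since $H^3(S^4)=0$, Proposition \ref{prop:patch}(ii) provides a $T$-manifold
\[
\pi\colon X_0\longrightarrow S^4
\]
over $S^4$ which is locally isomorphic to all of them. It is a closed connected smooth $6$-manifold with an effective action.

The isotropy groups can be read off from the models. They are $T$ over the vertices, $\ker\alpha(e)$ over an open edge $e$, $H_c$ over a face $c$, and trivial over $S^4\setminus F$. The preimage of a closed edge $e$ is a smooth $2$-sphere, rotated with weight $\alpha(e)$. So the labelled graph of the one-skeleton is $(\Gamma,\alpha)$. The preimage of a closed face $\bar c$ is connected and fixed by $H_c$. Consequently
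\begin{equation}\label{eq:paths}
\text{every $x\in X_0$ can be joined to a $T$-fixed point by a path in $X_0^{T_x}$.}
\end{equation}
In particular $X_0$ satisfies condition (a).

\section{Topological properties of the realization}\label{sec:top}

\subsection{Fundamental group}

\begin{prop}\label{prop:pi1}
The manifold $X_0$ is simply-connected, and hence orientable.
\end{prop}

\begin{proof}
If $\gamma$ is a path as in \eqref{eq:paths}, then $t\cdot x\mapsto t\cdot\gamma(s)$ is a nullhomotopy of the inclusion of the orbit of $x$. So the universal covering of $X_0$ is trivial over an invariant tubular neighbourhood of every orbit. The transition functions between these trivializations are locally constant, and hence invariant under the connected group $T$. The covering is therefore pulled back from $X_0/T=S^4$, and so it is trivial.
\end{proof}

\subsection{Integral cohomology}

\begin{prop}\label{prop:odd}
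The odd integral cohomology of $X_0$ vanishes.
\end{prop}

\begin{proof}
Let $X'=X_0\setminus\pi^{-1}(\Gamma)$. We have removed spheres of codimension $4$, so $X'$ is simply-connected and $\pi_2(X')=\pi_2(X_0)$. Write $H^T_*$ for the homology of the Borel construction. The homotopy sequence of $X'\to X'_T\to BT$ and the Hurewicz theorem give $H_1^T(X')=0$ and an exact sequence
\begin{equation}\label{eq:borel}
0\longrightarrow H_2(X_0)\longrightarrow H_2^T(X')\longrightarrow\ZZ^2\longrightarrow0.
\end{equation}

The $k$ sets $\pi^{-1}(c)\cong c\times T/H_c$ are disjoint submanifolds of codimension $2$, closed in $X'$ and with oriented normal bundles. Their Borel constructions are homotopy equivalent to $BH_c$. On their complement the action is free, with orbit space $S^4\setminus F$. By the Thom isomorphism, the sequence of the pair formed by $X'$ and this complement reads
\[
\bigoplus_cH_1(BH_c)\longrightarrow H_2(S^4\setminus F)\longrightarrow H_2^T(X')\longrightarrow\ZZ^k\longrightarrow H_1(S^4\setminus F)\longrightarrow0.
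\]
Alexander duality gives $H_2(S^4\setminus F)\cong H^1(F)$ and $H_1(S^4\setminus F)\cong H^2(F)$. The first map is zero, as it goes from a finite group to a free one. So $H_2^T(X')$ is free, and by \eqref{eq:euler} its rank is
\[
k+b_1(F)-b_2(F)=k+1-\chi(F)=n+1.
\]
Now \eqref{eq:borel} yields $H_2(X_0)\cong\ZZ^{n-1}$.

The Euler characteristic of $X_0$ is the number $2n$ of fixed points. By Poincar\'e duality it also equals $2+2(n-1)-b_3(X_0)$, so $b_3(X_0)=0$. As $H_2(X_0)$ is torsion-free, it follows that $H^3(X_0)=0$. Finally, $H^1(X_0)$ and $H^5(X_0)\cong H_1(X_0)$ vanish by Proposition \ref{prop:pi1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Section \ref{sec:manifold} and Propositions \ref{prop:pi1} and \ref{prop:odd} show that (1) implies (3). Clearly (3) implies (2). By Proposition \ref{prop:necessary}, (2) implies (1), and (3) implies the freeness of $H^*_T(\Gamma,\alpha)$.
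\end{proof}

\section{Rigidity}\label{sec:rigid}

In this section $X$ is a simply-connected integer GKM manifold with graph $(\Gamma,\alpha)$ which satisfies (a), and $Q=X/T$. By Proposition \ref{prop:necessary}, the constructions of Section \ref{sec:real} apply to $(\Gamma,\alpha)$. We call a face $c$ \emph{exceptional} if $H_c\neq1$, and we let $Z\subset F$ be the union of $\Gamma$ and the exceptional faces. We first show that near its non-free orbits $X$ is described by our local models along a copy of $Z$. Then we show that the position of $Z$ in $Q$ is unique if (b) holds.

We will use twice that for an action of a compact connected group on a connected manifold, the orbit map is surjective on fundamental groups \cite[Corollary II.6.3]{Bredon}. In particular $Q$ is simply-connected.

\subsection{Neighbourhoods of the non-free orbits}

For an exceptional face $c$, let $N_c$ be the component of $X^{H_c}$ containing the spheres $S_e$ with $e\subset\partial c$, and put $N_c^\circ=N_c\setminus X^{(1)}$.

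\begin{lem}\label{lem:strata}
The orbit space $N_c/T$ and the closure $\bar c\subset F$ are closed discs, bounded by the same cycle $\partial c$ in $\Gamma$. The set of points with nontrivial finite isotropy is the disjoint union of the $N_c^\circ$, and the isotropy group on $N_c^\circ$ is $H_c$.
\end{lem}

\begin{proof}
By effectivity, at most two of the weights at a fixed point vanish on a given subgroup $H\neq1$. So a component of $X^H$ containing a fixed point has dimension at most $4$. In particular $\dim N_c=4$, and $N_c$ is also a component of $X^G$ for a subgroup $G\subset H_c$ of prime order $p$. As in \cite[Lemma 2.2]{MP}, we combine the Smith inequality \cite[Chapter III]{Bredon} with the Euler characteristic:
\[
\dim H^*(X^G;\FF_p)\leq\dim H^*(X;\FF_p)=\chi(X)=\chi(X^T)=\chi(X^G).
\]
Here we used that $H^*(X)$ is torsion-free and concentrated in even degrees. Hence $H_1(N_c;\FF_p)=0$, and so $H_1(N_c/T;\FF_p)=0$.

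Let $T_x$ be finite and nontrivial. By (a), the component of $X^{T_x}$ through $x$ contains a fixed point. The component is not contained in $X^{(1)}$, so two of the weights at this fixed point vanish on $T_x$. They determine a sector of a face $c$ with $T_x\subset H_c$. By dimension the component is $N_c$, and thus $T_x=H_c$. Any $N_{c'}$ through $x$ contains this component, and hence equals it. So the isotropy group is constant on each $N_c^\circ$, and near a fixed point one sees that it is $H_c$.

The slice theorem now shows that $N_c/T$ is a compact connected surface. It looks like a quadrant near a vertex and like a half-plane along an edge, and its boundary is $(N_c\cap X^{(1)})/T\neq\emptyset$. Since $H_1(N_c/T;\FF_p)=0$, it is a disc. The boundary path of $c$ runs around the boundary of this disc without backtracking. It does so only once, because a sector is determined by a vertex and two edges there. So $\bar c$ is a disc as well, and $N_c$ determines $c$. This also gives the disjointness.
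\end{proof}

\begin{lem}\label{lem:oneskeleton}
There is an equivariant diffeomorphism $\varphi$ from a neighbourhood of $X_0^{(1)}$ in $X_0$ onto a neighbourhood of $X^{(1)}$ in $X$ which respects the vertices and edges of $\Gamma$.
\end{lem}

\begin{proof}
The tangent representations at corresponding fixed points are isomorphic, and this defines $\varphi$ near the fixed points. Choose invariant metrics for which it is an isometry there.

Let $e=e_1$ be an edge. In both manifolds the normal bundle of $S_e$ minus its poles is $(0,1)\times B$, where $B=T\times_{\ker\alpha_1}\CC^2$ and $\ker\alpha_1$ acts through $(\alpha_2,\alpha_3)$. Both characters are nontrivial on the identity component of $\ker\alpha_1$. So the group of real linear automorphisms of this representation is isomorphic to $\GL(1,\CC)^2$ or $\GL(2,\CC)$. Together with $T$ it generates the group $\mathrm{Aut}(B)$ of equivariant vector bundle automorphisms of $B$, which is therefore connected.

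Near the two ends of $(0,1)$, the map of normal bundles induced by $\varphi$ has the form $(s,y)\mapsto(r(s),g(s)y)$, with $r$ increasing and $g(s)\in\mathrm{Aut}(B)$. After shrinking the ends, extend $r$ to a diffeomorphism of $(0,1)$ and $g$ to a smooth path. This gives an equivariant isomorphism $\Phi_e$ between the normal bundles of $S_e$ in $X_0$ and in $X$. The maps $\exp\circ\,\Phi_e\circ\exp^{-1}$ agree with $\varphi$ near the poles, so they fit together near the one-skeleton. The resulting local diffeomorphism is injective on the compact one-skeleton, and hence on a neighbourhood of it.
\end{proof}

\begin{prop}\label{prop:normalform}
The space $Q$ has the structure of an oriented smooth $4$-manifold such that $X$ is a $T$-manifold over $Q$ and the following holds. There are a Euclidean plane bundle $\nu$ with oriented total space over a neighbourhood of $Z$ in $F$, and an orientation-preserving smooth embedding $\iota$ of an open neighbourhood of $Z\subset\nu$ into $Q$, such that
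\begin{enumerate}
\item $\iota(Z)$ is the set of non-free orbits;
\item via $\iota$, the manifold $X$ is locally isomorphic to the local models of $\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
Near $\Gamma$ we take $\nu=\nu_0$ and let $\iota$ be the map induced by $\varphi$. We have to continue both over each exceptional face $c$.

The map $\iota$ sends a collar of $\partial c$ in the disc $\bar c$ onto a collar in the disc $N_c/T$. After shrinking the collar, the two-dimensional Schoenflies theorem extends this to a homeomorphism $\bar c\to N_c/T$ which restricts to a diffeomorphism $c\to N_c^\circ/T$. We use it to identify these surfaces.

By Proposition \ref{prop:patch}(i), the part of $X_0$ over $D\nu_0|_c\cong c\times D$ is isomorphic to $Y_c$. Equip $Y_c$ with the metric induced by a product metric on $c\times T\times D$ which is standard on the last two factors. Then the normal exponential map of $\{\zeta=0\}$ is the identity. Choose an invariant metric on $X\setminus X^{(1)}$ for which $\varphi$ is an isometry near the part of $\{\zeta=0\}$ over a smaller open collar $A\subset c$.

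Let $E$ be the normal bundle of $N_c^\circ$. As $c$ is contractible, there is an isomorphism
\[
E\cong c\times(T\times_{H_c}\CC)
\]
of equivariant Euclidean vector bundles over $c$, where $H_c$ acts through $\chi_c$. Over $A$, the differential of $\varphi$ gives a second such isomorphism. Locally the two differ by a map
\[
(u,[t,\zeta])\longmapsto(u,[t\,g(u),L(u)\zeta]),\qquad g(u)\in T,\quad L(u)\in\mathrm{O}(2),
\]
with $L(u)$ commuting with $H_c$. If the $L(u)$ are reflections, then $\chi_c$ takes values in $\{\pm1\}$, and we compose the first isomorphism with complex conjugation. So we may assume that $L(u)\in S^1$. Under \eqref{eq:facemodel} the map above descends to multiplication by $L(u)^m$. This is an orientation-preserving linear isometry $\nu_0|_A\cong A\times\CC$, and we continue $\nu$ over $c$ by attaching $c\times\CC$ along it.

The exponential map $E\to X$ now induces a map from a neighbourhood of $c\times\{0\}$ in $c\times\CC=E/T$ to $Q$. By the choice of metrics it agrees with $\iota$ near $A\times\{0\}$, and it identifies $X$ locally with the face model.

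Having done this for all exceptional faces, we have a local homeomorphism $\iota$, defined near $Z\subset\nu$, along which the local models lift locally to equivariant diffeomorphisms into $X$. By Lemma \ref{lem:strata} it maps the compact connected set $Z$ bijectively onto the set of non-free orbits. So it is an open embedding on a connected neighbourhood of $Z$. Give the image the smooth structure of $\nu$, and give $Q\setminus\iota(Z)$ the smooth structure of a quotient by a free action. These agree on the overlap, because the projections of the models are submersions on the free orbits. Finally, the orientation of the image of $\iota$ extends to the simply-connected manifold $Q$.
\end{proof}

\subsection{The orbit space}

The next statement is a case of the results of \cite{AM} combined with Freedman's theorem. We include a direct argument.

\begin{prop}\label{prop:sphere}
The orbit space $Q$ is homeomorphic to $S^4$.
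\end{prop}

\begin{proof}
The fibres $BT_x$ of $X_T\to Q$ are connected and satisfy $H^1(BT_x)=0$. By the Leray spectral sequence, $H^2(Q)\to H^2_T(X)$ is injective. Classes in its image restrict to zero at all fixed points. But $H^*_T(X)$ is a free $R$-module, so it injects into $H_T^*(X^T)$ by the localization theorem. Hence $H^2(Q)=0$, and the closed simply-connected $4$-manifold $Q$ is a homotopy sphere. By Freedman's theorem \cite[Theorem 1.6]{Freedman}, every homotopy $4$-sphere is homeomorphic to $S^4$.
\end{proof}

We also need a well-known consequence of general position.

\begin{lem}\label{lem:unknot}
Let $\Sigma$ be a compact connected surface with nonempty boundary. Any two smooth embeddings $j_0,j_1$ of $\Sigma$ into a closed simply-connected smooth $4$-manifold $W$ are ambient isotopic.
\end{lem}

\begin{proof}
Write $\Sigma$ as a disc with bands attached. Let $K$ be the wedge of circles obtained by joining the cores of the bands radially to the centre $x$ of the disc. Then $\Sigma$ can be isotoped within itself into any neighbourhood of $K$. By the isotopy extension theorem, it suffices to make $j_0$ and $j_1$ agree near $K$.

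The space of $2$-frames in $TW$ is connected, so we can arrange that $j_0=j_1$ near $x$. Outside a small ball around $j_0(x)$, the sets $j_i(K)$ are two systems of disjoint arcs which agree near their ends. They are homotopic relative to the ends, since the complement of the ball is simply-connected. A generic homotopy of arcs in a $4$-manifold is an isotopy, so we can also arrange that $j_0=j_1$ on $K$.

The derivatives of the $j_i$ across one of the arcs are two vector fields along the arc which are nowhere tangent to it and agree near its ends. As $\RR^4\setminus\RR\simeq S^2$ is simply-connected, they are homotopic through such fields, relative to the ends. Exponentiate this homotopy, and at times $0$ and $1$ interpolate linearly with $j_0$ and $j_1$ in a tubular neighbourhood of the arc. Near $K$, this joins $j_0$ to $j_1$ through maps which agree on $K$ and are immersive along $K$. Such maps are embeddings on a small neighbourhood of $K$.
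\end{proof}

\subsection{The rigidity theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $X_1,X_2$ be the two manifolds, and let $Q_i,\nu_i,\iota_i$ be as in Proposition \ref{prop:normalform}. At a fixed point, the three groups $\ker\alpha_j\cap\ker\alpha_l$ with $j<l$ occur as isotropy groups in every neighbourhood. Any two of them intersect trivially. So at a fixed point as in (b), one of them is trivial, which means that $Z\neq F$. We can therefore choose a compact connected subsurface $\Sigma\subset F$ with nonempty boundary which contains $Z$ in its interior and on which both $\iota_i$ are defined.

Fix a smooth embedding $j$ of $\Sigma$ into the interior of $D^4$, and orientation-preserving smooth embeddings $\beta_i\colon D^4\to Q_i$. By Lemma \ref{lem:unknot} we may assume that $\beta_i\circ j=\iota_i|_\Sigma$. Near $Z$, the maps $\beta_i^{-1}\circ\iota_i$ are then two tubular neighbourhoods of the same surface. By the uniqueness of tubular neighbourhoods \cite[Chapters 4 and 8]{Hirsch}, after a further isotopy of $\beta_2$ the diffeomorphism $\psi=\beta_2\circ\beta_1^{-1}$ satisfies
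\[
\psi\circ\iota_1=\iota_2\circ L\qquad\text{near $Z$},
\]
where $L\colon\nu_1\to\nu_2$ is a linear isometry covering the identity of a neighbourhood of $Z$. As $\psi$ and the $\iota_i$ preserve orientations, $L$ preserves the orientations of the total spaces. So it carries the local models of $\nu_1$ to local models of $\nu_2$. By Propositions \ref{prop:compatible} and \ref{prop:normalform}, $\psi$ lifts to an equivariant diffeomorphism near every non-free orbit.

Each $Q_i$ is homeomorphic to $S^4$, and $\beta_i(S^3)$ is bicollared in it. Brown's Schoenflies theorem \cite{Brown} states that a bicollared $3$-sphere in $S^4$ bounds a topological ball on either side. So $\psi$ extends by coning to a homeomorphism $Q_1\to Q_2$. It maps $\iota_1(Z)$ onto $\iota_2(Z)$, and hence free orbits to free orbits. Since $H^2(Q_1)=0$, Proposition \ref{prop:patch}(iii) lifts it to an equivariant homeomorphism $X_1\to X_2$.
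\end{proof}

\begin{rem}\label{rem:freedman}
Sections \ref{sec:real} and \ref{sec:top} remain valid word for word if $S^4$ is replaced by any smooth homotopy $4$-sphere, which then becomes the orbit space of the realization. Thus Theorem \ref{thm:main}(ii) itself implies that smooth homotopy $4$-spheres are homeomorphic to $S^4$. This is exactly the case of Freedman's theorem used above.
\end{rem}

\end{document}
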